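\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PR}{\textsc{PR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Analysis of Periodic Reranking for\\ Online Matching of Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online matching with reusable resources, each offline vertex has a reward and one unit of inventory, and it returns $d$ time units after every match. \citet{udwani} proved that the Periodic Reranking algorithm earns at least $0.589$ times the value of the natural LP relaxation. We give a short, self-contained proof of this theorem, for the same algorithm and in the same generality.

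The proof conditions on the matches made more than $d$ time units before a given arrival. After this step, it needs only one comparison between two runs and the values of a concave function at two points. The same argument recovers the ratio of about $0.5994$ that \citet{chowdhury} obtained with a different trade-off function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rental and labor platforms assign the same apartment, vehicle or worker to many customers over time, and they make each assignment without knowing future demand. Such resources are hard to analyze because the effect of one decision can spread indefinitely: it changes a return time, which changes a later decision, and so on. Periodic Reranking was the first algorithm shown to beat greedy in this setting when every resource is a single unit. In this paper, we give a simpler proof of its guarantee.

An instance of online matching with reusable resources (OMR) has a finite set of resources $I$, rewards $r_i\geq 0$, and a usage duration $d>0$, all known in advance. Arrivals $T=\{1,\dots,n\}$ appear at times $0\leq a(1)\leq\dots\leq a(n)$. Arrival $t$ reveals its edges $(i,t)\in E$ and must at once be matched to an available neighbor or rejected. A match to $i$ earns $r_i$ and occupies $i$ for $d$ units of time. Precisely, define the \emph{window} of $t$ as
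\[
W_t=\{\tau\leq t \,:\, a(t)-a(\tau)\leq d\}.
\]
Resource $i$ is available at $t$ if and only if it has not been matched to an earlier arrival in $W_t$. The instance is fixed by an adversary who does not see the algorithm's random choices. An algorithm is \emph{$\alpha$-competitive} if, on every instance, its expected reward is at least $\alpha$ times that of the best offline solution.

When $d$ exceeds the time horizon and all rewards are equal, OMR is the online bipartite matching problem of \citet{kvv}. Hence no deterministic algorithm beats $0.5$ and no randomized algorithm beats $1-1/e$. We give a new proof of the following result.

\begin{theorem}[\citealp{udwani}]\label{thm:main}
Periodic Reranking (Algorithm~\ref{alg:pr} with $\beta=0.89$) is $0.589$-competitive for OMR. The guarantee holds against the LP relaxation \eqref{lp} of the offline problem.
\end{theorem}

We first review earlier work, including the sources of the ideas that we use, and then describe what the new proof saves.

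\subsection{Previous Work}\label{sec:prev}

For reusable resources, \citet{gong} showed that greedy is $0.5$-competitive, even with stochastic durations and customer choice. When every resource has many copies, the ratio $1-1/e$ is attained asymptotically by \citet{feng} for deterministic durations and by \citet{giu} for stochastic ones.

For unit inventory, \citet{udwani} introduced Periodic Reranking and proved Theorem~\ref{thm:main}. The result also appears in the journal paper of \citet{delong}. We use their algorithm, their LP and their division of each reward into two dual variables. \citet{chowdhury} kept the coupling lemmas of that analysis and optimized the trade-off function, which raises the ratio to about $0.5994$. \citet{bei} proved that Ranking beats $0.5$ for unweighted resources with stochastic durations.

The work closest to ours in technique is that of \citet{cheng}, who attains the optimal ratio $1-1/e$ with a different algorithm, called delayed restoration. That analysis conditions on the history at the start of a window and compares the algorithm with a run in which one resource is deleted inside the window. We use both devices and claim no priority for them. Delayed restoration is designed so that an early use of a resource in the window earns at least as much dual credit as a use at the end. Establishing this takes a Poisson representation of the ranks and several lemmas on their conditional laws. Periodic Reranking lacks this property, and Cheng's theorem does not give a guarantee for it.

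For non-reusable resources, \citet{kvv} introduced Ranking, and \citet{agkm} extended it to arbitrary rewards as Perturbed Greedy. \citet{djk} gave the randomized primal-dual analysis that we follow, and \citet{eden} recast it in terms of prices and utilities. Our Lemma~\ref{lem:compare} is the monotonicity and dominance argument of \citet{djk}, applied to one window as in \citet{cheng}.

\subsection{Significance of the New Proof}

The analysis of \citet{udwani} fixes an edge $(i,t)$ and tracks the matching as two consecutive seeds of $i$ vary. It splits the range of the older seed into three intervals, and defines a critical value of the newer seed as a function of the older one. One coupling induction shows how the matching depends on the newer seed, and a second compares critical values across the intervals. Eight lemmas lead to a minimization in three variables.

Our proof has three short lemmas, of which the first two are standard. The new step is Lemma~\ref{lem:edge}. It bounds the two ways in which $i$ can earn dual credit by their minimum, so we never need to locate the seed at which one gives way to the other. It also shows that conditioning on the past can only raise the mean of this minimum. As a result, the interval endpoints, the varying critical value and the second coupling all disappear. What remains is a concave function of one variable, and the constant is unchanged.

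\section{The Periodic Reranking Algorithm}\label{sec:alg}

Divide time into \emph{periods} $[(k-1)d,\,kd)$, and let $k(t)\geq 1$ be the index of the period containing $a(t)$. Period $0$ has no arrivals; we draw seeds for it only so that every arrival has a preceding period.

\medskip
\begin{algorithm}[H]
\SetAlgoNoLine
\textbf{Parameter:} the trade-off function $g(x)=e^{\beta(x-1)}$, with $\beta>0$\;
In each period $k$, draw independent seeds $y_i^k\sim U[0,1]$ for all $i\in I$\;
\For{each arrival $t$}{
Give $t$ the available neighbor $i$ that maximizes $r_i\bigl(1-g(y_i^{k(t)})\bigr)$\;
Reject $t$ if it has no available neighbor\;
}
\caption{Periodic Reranking (\PR)}\label{alg:pr}
\end{algorithm}
\medskip

We call $g(y_i^k)$ the \emph{share} of $i$ in period $k$, and $r_i(1-g(y_i^k))$ its \emph{reduced price}. Ties are broken by a fixed order on $I$. Thus, given the seeds, each arrival has a strict preference order over its neighbors, with rejection last, and it takes its best available option.

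We use two facts about windows and periods, both immediate from the definitions.
\begin{itemize}
\item[(F1)] A resource is matched at most once in each window, and at most once in each period.
\item[(F2)] The arrivals in $W_t$ lie in periods $k(t)-1$ and $k(t)$. The arrivals before $W_t$ lie in periods earlier than $k(t)$.
\end{itemize}
If a resource is instead available again exactly $d$ time units after a match, as in the discrete model of \citet{delong}, replace ``$\leq d$'' by ``$<d$'' in the definition of $W_t$. Both facts and all proofs below remain valid.

\subsection{Intuition Behind the Analysis}

Consider an edge $(i,t)$ with $r_i=1$, and let $u$ be the reduced price that $t$ would get without $i$. In the non-reusable problem, $t$ gets at least $u$, and $i$ is matched and earns its share whenever that share is below $1-u$. Write $h(u)$ for the expected earnings of $i$ from this event.

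The window $W_t$ behaves like a non-reusable instance, except that $i$ has an old share $P$ in its first part and a new share in its second part. If $i$ is taken in the first part, it earns $P$. If not, the usual argument gives it $h(u)$ on average. Either way it gets $\min\{P,h(u)\}$, and we would like to average this over $P$.

The obstacle is that $u$ depends on $P$ through the matches made before the window. Conditioning on those matches makes $u$ constant, and what it reveals about $P$ does no harm. Either $i$ has already been used in the old period, so $P$ cannot apply again, or $i$ has been passed over, which only indicates that $P$ is large.

\section{Analysis of Periodic Reranking}\label{sec:analysis}

Every offline solution is feasible for the following linear program, in which $x_{it}=0$ for $(i,t)\notin E$.
\begin{equation}\label{lp}
\begin{aligned}
\textbf{Primal:}\qquad \max\quad & \sum_{(i,t)\in E} r_i\,x_{it}\\
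\text{s.t.}\quad & \sum_{\tau\in W_t}x_{i\tau}\leq 1 && \forall\, i\in I,\ t\in T,\\
& \sum_{i\in I}x_{it}\leq 1 && \forall\, t\in T,\\
& x\geq 0.
\end{aligned}
\end{equation}

\noindent\textbf{Dual fitting:} When \PR\ matches $i$ to $t$, split the reward as
\[
\lambda_t=r_i\bigl(1-g(y_i^{k(t)})\bigr),\qquad \theta_{it}=r_i\,g(y_i^{k(t)}).
\]
All other $\lambda_t$ and $\theta_{it}$ are zero. Let $\Theta_{it}=\sum_{\tau\in W_t}\theta_{i\tau}$ be the credit that $i$ earns in the window of $t$. The three lemmas below hold for any non-decreasing $g:[0,1]\to[0,1]$.

\begin{lemma}\label{lem:dual}
If $\E[\lambda_t+\Theta_{it}]\geq\alpha\, r_i$ for every $(i,t)\in E$, then the expected reward of \PR\ is at least $\alpha$ times the value of \eqref{lp}.
\end{lemma}
\begin{proof}
Let $x$ be feasible. For each $\tau$, the arrivals $t$ with $\tau\in W_t$ all lie in the window of the last of them, so $\sum_{t:\,\tau\in W_t}x_{it}\leq 1$. Therefore
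\[
\alpha\sum_{i,t} r_i\,x_{it}
\;\leq\; \E\Bigl[\sum_t\lambda_t\sum_i x_{it}+\sum_{i,\tau}\theta_{i\tau}\sum_{t:\,\tau\in W_t}x_{it}\Bigr]
\;\leq\; \E\Bigl[\sum_t\lambda_t+\sum_{i,\tau}\theta_{i\tau}\Bigr],
\]
and the right side is the expected reward of \PR.
\end{proof}

Now fix an edge $(i,t)$. There is nothing to prove if $r_i=0$, so we scale all rewards to make $r_i=1$; this does not change the decisions of \PR. Let $k=k(t)$, and denote the old and new shares of $i$ by
\[
P=g(y_i^{k-1}),\qquad Q=g(y_i^{k}).
\]
The \emph{reference run} uses the same seeds and the same rule as \PR, except that the arrivals in $W_t$ may not take $i$. The two runs agree before $W_t$. Let $u\geq 0$ be the reduced price that $t$ receives in the reference run, with $u=0$ if $t$ is rejected.

\begin{lemma}\label{lem:compare}
For every choice of seeds:
\begin{itemize}
\item[(a)] $\lambda_t\geq u$.
\item[(b)] If $Q<1-u$, then \PR\ matches $i$ to some arrival in $W_t$.
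\end{itemize}
\end{lemma}
\begin{proof}
(a) We show that no arrival in $W_t$ prefers its outcome in the reference run to its outcome in \PR. Otherwise, let $\tau$ be the first that does, and let $j\neq i$ be its match in the reference run. Then $j$ is unavailable at $\tau$ in \PR, because of a match to some $\sigma<\tau$. We have $\sigma\in W_t$, since a match made before $W_t$ would block $j$ at $\tau$ in both runs.

In the reference run, $j$ is available at $\sigma$. Indeed, no match made before $W_t$ blocks it there, since none does in \PR, and by (F1) its only match in $W_t$ is to $\tau$. So in the reference run $\sigma$ takes a resource that it prefers to $j$. This contradicts the choice of $\tau$.

(b) If \PR\ does not match $i$ in $W_t$, then the two runs agree through $t$, and $i$ is available at $t$ but is not chosen. Hence $1-Q\leq\lambda_t=u$.
\end{proof}

For $y\sim U[0,1]$ and $v,m\geq 0$, define
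\[
h(v)=\E\bigl[g(y)\,\one\{g(y)<1-v\}\bigr],\qquad \varphi(m)=\E\bigl[\min\{g(y),m\}\bigr].
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:edge}
$\displaystyle \E[\lambda_t+\Theta_{it}]\;\geq\;\inf_{v\geq 0}\,\bigl\{v+\varphi(h(v))\bigr\}.$
\end{lemma}
\begin{proof}
Fix all seeds except $y_i^{k-1}$ and $y_i^k$. Let $H$ be the set of matches made before $W_t$; it takes finitely many values. By (F2), $H$ is a function of $P$ alone. Moreover, $u$ is a function of $H$, because the reference run ignores $i$ inside $W_t$. By Lemma~\ref{lem:compare}(a), it suffices to show that
\begin{equation}\label{goal}
\E[\Theta_{it}\mid H]\;\geq\;\varphi(h(u))
\end{equation}
for each value of $H$ that has positive probability.

The value of $P$ determines $u$ and all decisions before period $k$, and $Q$ is independent of $P$. If \PR\ matches $i$ to an arrival of $W_t$ in period $k-1$, then $\Theta_{it}=P$. If it does not, then Lemma~\ref{lem:compare}(b) and (F2) give $\Theta_{it}=Q$ whenever $Q<1-u$. Thus
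\begin{equation}\label{two}
\E[\Theta_{it}\mid P]\;\geq\;
\begin{cases}
P & \text{if $i$ is matched to an arrival of $W_t$ in period $k-1$,}\\
h(u) & \text{otherwise.}
\end{cases}
\end{equation}

\noindent\textbf{Case I: $H$ matches $i$ in period $k-1$.} By (F1), $i$ is not matched again in that period. So the second line of \eqref{two} always applies, and $\E[\Theta_{it}\mid H]\geq h(u)\geq\varphi(h(u))$.

\smallskip
\noindent\textbf{Case II: $H$ does not match $i$ in period $k-1$.} Raising $P$ only makes $i$ less attractive in period $k-1$, where no arrival before $W_t$ chose it. So raising $P$ leaves $H$ unchanged. Conditioning on $H$ therefore amounts to conditioning on an event of the form $\{P>c\}$ or $\{P\geq c\}$, which cannot lower the mean of a non-decreasing function of $P$. As $u$ is constant given $H$, inequality \eqref{two} yields
\[
\E[\Theta_{it}\mid H]\;\geq\;\E\bigl[\min\{P,h(u)\}\mid H\bigr]\;\geq\;\varphi(h(u)).\qedhere
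\]
\end{proof}

It remains to evaluate this bound for the exponential trade-off function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g(x)=e^{\beta(x-1)}$ and $\gamma=1-e^{-\beta}$. By Lemmas~\ref{lem:dual} and~\ref{lem:edge}, it suffices to show that $v+\varphi(h(v))\geq 0.589$ for all $v\geq 0$. Since $g/\beta$ is an antiderivative of $g$,
\[
h(v)=\frac{\gamma-v}{\beta}\quad (0\leq v\leq\gamma),\qquad\qquad
\varphi(m)=\frac{m(1-\ln m)-e^{-\beta}}{\beta}\quad (e^{-\beta}\leq m\leq 1).
\]
On $[0,\infty)$, the function $\varphi$ is an average of concave non-decreasing functions, so it is concave and non-decreasing. Hence $v+\varphi(h(v))$ is concave on $[0,\gamma]$, and its minimum there is at an endpoint. For $v>\gamma$ it exceeds $\gamma$. Thus, for all $v\geq 0$,
\begin{equation}\label{ratio}
v+\varphi(h(v))\;\geq\;\min\{\gamma,\ \varphi(\gamma/\beta)\}.
\end{equation}
For $\beta=0.89$ we have $e^{-\beta}<0.4107$, so $\gamma>0.5893$ and $\gamma/\beta>0.662$. Since $\ln 0.662<-0.4124$,
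\[
\varphi(\gamma/\beta)\;\geq\;\varphi(0.662)\;>\;\frac{0.662\cdot 1.4124-0.4107}{0.89}\;>\;0.589.\qedhere
\]
\end{proof}

For every $\beta\in(0,1]$, the right side of \eqref{ratio} equals the bound of \citet{udwani}, which is $0.5893\ldots$ at $\beta=0.89$.

\section{Reranking with Other Trade-off Functions}\label{sec:gen}

Lemmas~\ref{lem:dual}--\ref{lem:edge} do not use the form of $g$, so they also give a short proof of the best guarantee that we know for Periodic Reranking. Both the function and the constant below are due to \citet{chowdhury}. Let $b=\frac14e^{4/e-1}$ and $s(x)=2-4e^{-x}$, and define
\[
g^*(x)=\begin{cases} b\,e^{x} & 0\leq x\leq\ln 2,\\ 4b\,e^{s(x)-x} & \ln 2< x\leq 1.\end{cases}
\]

\begin{proposition}[\citealp{chowdhury}]
With $g=g^*$, the expected reward of \PR\ is at least $1-b\approx 0.5994$ times the value of \eqref{lp}.
\end{proposition}
\begin{proof}
We show that $v+\varphi(h(v))\geq 1-b$ for all $v\geq 0$. This is clear for $v>1-b$. The function $g^*$ is continuous and strictly increasing from $b$ to $1$. So any other $v$ equals $1-g^*(x)$ for some $x\in[0,1]$, and then $h(v)=\int_0^x g^*$. It suffices to check that $\varphi(h(v))=g^*(x)-b$.

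If $x\leq\ln 2$, then $h(v)=g^*(x)-b\leq b$, and $\varphi$ is the identity on $[0,b]$. If $x>\ln 2$, then $h(v)=be^{s}$, where $s=s(x)$ satisfies $0\leq s\leq 2-4/e<\ln 2$. Hence $h(v)=g^*(s)$, and
\[
\varphi(h(v))=\int_0^s g^*+(1-s)\,be^s=(2-s)\,be^s-b=g^*(x)-b.\qedhere
\]
\end{proof}

\section{Conclusion}

We gave a short proof that Periodic Reranking is $0.589$-competitive for OMR. Once the matches before a window are fixed, the classical primal-dual argument applies inside it, and the whole cost of reranking is that $h(u)$ is replaced by $\varphi(h(u))$. The argument relies on a common deterministic duration, which ensures that no resource is used twice in a window. It does not cover resource-dependent or stochastic durations, and it does not determine the exact competitive ratio of Periodic Reranking.

\end{document}
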